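\documentclass{article}
\usepackage{amsmath, amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent \textbf{\Large Closed Timelike Geodesics and Free Fall into the Past in Bonnor's Rotating Dust Metric}\\

\vspace{4mm}\parbox{11cm}{\noindent{\small We prove that Bonnor's asymptotically flat dust cloud contains smooth closed timelike geodesics for a dense set of energies, and we determine all those in the equatorial plane. Timelike geodesic loops pass through every event of an open region of the spacetime. For almost all initial data in an explicit open set, coordinate time tends to $-\infty$ along the geodesic.}\vspace{5mm}}\\

\noindent \textbf{1. INTRODUCTION}\\

A spacetime with closed timelike curves need not allow a freely falling particle to return to its own past. The G\"odel universe [1] has no closed timelike geodesics, as Chandrasekhar and Wright showed [2], and Sanzeni [3] has proved the same for Kerr black holes, despite the closed timelike curves found there by Carter [4]. Closed timelike geodesics do occur in the cosmologies of Soares [5], where they depend on the topology. They were also found by Steadman [6] outside an infinite dust cylinder, by Bonnor and Steadman [7] near two charged spinning particles, and by Gr\o n and Johannesen [8] in a gas of strings. Fermi and Pizzocchero [9] designed a metric that permits free fall arbitrarily far into the past, but it violates the energy conditions.

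Bonnor's rotating dust cloud [10] is asymptotically flat and has positive density. Collas and Klein [11] showed that coordinate time $t$ decreases on portions of some of its timelike geodesics. That local statement does not decide whether a geodesic can return to an event it has already visited. The same authors excluded closed circular geodesics about the axis. A second proof appears in [8], and the result has since been quoted as an absence of closed timelike geodesics in this metric [12]. Steadman [13] found that light can be confined near the center. Astesiano et al.\ [14] classified the equatorial orbits and expressed the periods of the bound ones as integrals. To our knowledge, no closed or self-intersecting timelike geodesic has been found in this spacetime.

Here we prove the following, in units where the rotation parameter is $1$.
\begin{enumerate}
\item[(i)] Along every trapped timelike or null geodesic whose constants of motion satisfy one explicit inequality, $t$ is bounded above by a decreasing linear function of the affine parameter. The geodesic need not be planar.
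\item[(ii)] There is a radius $r_*>2-\sqrt2$ such that infinitely many smooth closed timelike geodesics pass through every equatorial event with $0<r<r_*$. We give a necessary and sufficient condition for an equatorial timelike geodesic to close.
\item[(iii)] From each such event, a particle can fall freely back to the same place at any prescribed time, earlier or later.
\item[(iv)] The events at which some timelike geodesic meets itself include an open subset of the four-dimensional spacetime.
\end{enumerate}

Section 2 sets up the geodesic equations. Section 3 proves (i) by a virial argument, and Section 4 proves (ii)--(iv). Section 5 discusses access from infinity and the questions that remain. The Appendix restricts the geodesics that can close or meet themselves. All of the arguments are analytic.\\

\noindent\textbf{2. BONNOR'S DUST METRIC AND ITS GEODESICS}\\

The line element of [10] can be written as
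\begin{equation}
ds^2=-(dt-n\,d\phi)^2+r^2d\phi^2+e^{\mu}(dr^2+dz^2),
\end{equation}
where
\begin{equation}
n=\frac{2hr^2}{R^3},\qquad \mu=\frac{h^2r^2(r^2-8z^2)}{2R^8},\qquad R^2=r^2+z^2 .
\end{equation}
The singularity $R=0$ is excluded. The dust moves along the unit Killing field $\partial_t$, which fixes the time orientation. We take $h>0$ and measure lengths in units of $\sqrt h$, so that $h=1$.

Put $r=R\cos\alpha$, $z=R\sin\alpha$, $c=\cos^2\alpha$ and $\sigma=\sin^2\alpha$. Off the axis,
\begin{equation}\label{polar}
n=\frac{2c}{R},\qquad \frac{c}{R^4}=\frac{n^4}{16c^3},\qquad
\mu=\frac{c(1-9\sigma)}{2R^4}\le\frac{n^4}{32},
\end{equation}
where the inequality follows from $1-9\sigma\le(1-\sigma)^3$.

A future-directed causal geodesic has conserved energy $E=-p_t>0$ and angular momentum $p_\phi$. Let $\ell=p_\phi/E$, and let $v$ be the constant speed relative to the dust. Thus $v=\sqrt{1-E^{-2}}$ for a particle of unit mass and $v=1$ for light. We assume $v>0$, since $v=0$ gives the dust world lines. We use the affine parameter $\lambda$ for which $t'-n\phi'=1$, where a prime denotes $d/d\lambda$. For a particle, $\lambda$ is $E$ times proper time. With
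\[
w=\frac{\ell-n}{r},
\]
the conservation laws give
\begin{equation}\label{tphi}
\phi'=\frac wr,\qquad t'=1+\frac{nw}{r}=1-w^2+\ell\phi' .
\end{equation}
The motion in the $(r,z)$ half-plane, with momentum $p=e^\mu(r',z')$, is governed by the Hamiltonian
\begin{equation}\label{ham}
H=\tfrac12(K+w^2)=\tfrac12v^2,\qquad K=e^{-\mu}|p|^2 .
\end{equation}
Norms, gradients and dot products in this half-plane are Euclidean. Apart from the factor $e^{-\mu}$, this is St\o rmer's Hamiltonian for a charge in a magnetic dipole field [15].

Since $|w|\le v$ and $r\le R\le 2/n$, every geodesic satisfies
\begin{equation}\label{hill}
n\,|\ell-n|\le 2v .
\end{equation}
For $\ell>0$ it follows that
\begin{equation}\label{nmax}
n^2\le \ell^2+4v .
\end{equation}
Indeed, if $n>\ell$ then $n^2-\ell^2\le2n(n-\ell)\le4v$.

If $\ell>\sqrt{8v}$, then (\ref{hill}) forbids the value $n=\ell/2$. This is the barrier behind the confinement described in [11, 13]. We call a geodesic \textit{trapped} if $\ell>\sqrt{8v}$ and $n>\ell/2$ along it. A trapped geodesic stays in $R<4/\ell$. On the other side of the barrier $w>0$, so $t'\ge1$.\\

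\noindent\textbf{3. GEODESICS THAT DRIFT INTO THE PAST}\\

The sign of $t'$ typically alternates along a trapped geodesic. To find the net effect, we add to $t$ a bounded function chosen so that the sum is monotone. Hamilton's equations give $p'=\frac12K\nabla\mu-w\nabla w$. Hence, for any vector field $X$ on the half-plane, we have the virial identity
\begin{equation}\label{virial}
(X\cdot p)'=K\left(S_X(e)+\tfrac12X\mu\right)-w\,Xw .
\end{equation}
Here $X\mu$ and $Xw$ are directional derivatives, $e$ is a unit vector along $p$ (arbitrary if $p=0$), and $S_X(e)=e^ie^j\partial_iX_j$ in the coordinates $(r,z)$.

We use the two fields
\[
Z=R\,\partial_R,\qquad Y=-2\sigma R\,\partial_R+\sin\alpha\cos\alpha\,\partial_\alpha .
\]
They satisfy $Zn=-n$, $Zr=r$, $Yn=0$, $Yr=-3\sigma r$ and $Yc=-2\sigma c$. Therefore
\begin{equation}\label{ZY}
Zw=\frac nr-w,\quad Z\mu=-4\mu,\quad Yw=3\sigma w,\quad
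Y\mu=-\frac{6c\sigma(1+3\sigma)}{R^4}.
\end{equation}
Clearly $S_Z(e)=1$. In the orthonormal polar frame, the quadratic form $1-S_Y$ has the matrix
\[
\begin{pmatrix}1+2\sigma&2\sin\alpha\cos\alpha\\ 2\sin\alpha\cos\alpha&4\sigma\end{pmatrix}.
\]
Its trace is positive and its determinant is $12\sigma^2$, so $S_Y(e)\le1$.\\

\noindent\textbf{Proposition 1}: \textit{Suppose $\ell>0$ and $\ell^2v\ge16$. There is a constant $C=C(\ell,v)$ such that every trapped causal geodesic with these constants satisfies}
\begin{equation}\label{drift}
t(\lambda_2)-t(\lambda_1)\le C-\tfrac38(\lambda_2-\lambda_1)\qquad(\lambda_1<\lambda_2).
\end{equation}
\textit{Almost every such geodesic, with respect to Liouville measure, is complete, has $t\to-\infty$, and returns arbitrarily close to its initial spatial position and velocity at arbitrarily early times $t$.}\\

\noindent\textbf{Proof}. Set
\[
\nu=\frac n\ell,\qquad b=\frac{3}{v^2},\qquad f=1+b\,\frac{1-\nu}{\nu},\qquad X=fZ+5Y .
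\]
By (\ref{hill}), $\nu|1-\nu|\le2v/\ell^2\le v^2/8$. Since $\nu>1/2$, this gives
\begin{equation}\label{fbounds}
\nu>0.85,\qquad |f-1|\le\frac{3}{8\nu^2}<0.52 .
\end{equation}

We estimate the terms of (\ref{virial}) in turn. Because $(f-1)n/r=bw$, Eqs.\ (\ref{tphi}) and (\ref{ZY}) give
\[
t'-w\,Xw=1+(f-b-15\sigma)w^2\le1-\frac{11}{8}\,\frac{w^2}{v^2}.
\]
In the polar frame, $\nabla f=\frac{b}{\nu R}(1,\,2\tan\alpha)$. Using $2\tan\alpha\,e_Re_\alpha\le\tan^2\alpha\,e_R^2+e_\alpha^2$, we find
\[
S_X(e)=f+\frac b\nu\left(e_R^2+2\tan\alpha\,e_Re_\alpha\right)+5S_Y(e)\le f+5+\frac{b}{\nu c}.
\]
Since $9f<15$, we also have
\[
\tfrac12X\mu=-\frac{c}{R^4}\left[f(1-9\sigma)+15\sigma(1+3\sigma)\right]\le-\frac{fn^4}{16c^3}.
\]
Now $f>0$, $v\le1$, $c\le1$ and $n^4v^2\ge256\nu^4$. Consequently
\begin{equation}\label{kin}
v^2\left(S_X(e)+\tfrac12X\mu\right)\le f+5+\frac{1}{c^3}\left(\frac3\nu-16f\nu^4\right).
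\end{equation}

Let $G=f+5+3/\nu-16f\nu^4$. We claim that $G\le-11/8$. If $\nu\ge1$, then $f\ge5/8$ by (\ref{fbounds}), and
\[
G=5+\frac3\nu-f(16\nu^4-1)\le8-\frac{75}{8}=-\frac{11}{8}.
\]
If $0.85<\nu<1$, then $b\ge3$ gives $f\ge(3-2\nu)/\nu$. The function $\nu^3(3-2\nu)$ increases on this interval, so $16f\nu^4\ge16(0.85)^3(1.3)>12.7$. Hence $G<1.52+5+3.53-12.7<-11/8$, and the claim holds.

In particular, the bracket on the right of (\ref{kin}) is negative, so the right side is at most $G$. Adding the estimates and using $K+w^2=v^2$, we obtain
\begin{equation}
(t+X\cdot p)'\le1-\frac{11}{8}\,\frac{w^2+K}{v^2}=-\frac38 .
\end{equation}
Moreover $|X|\le12R<48/\ell$, and $|p|\le ve^{\mu/2}$ is bounded by (\ref{polar}) and (\ref{nmax}). Integration gives (\ref{drift}).

It remains to show that few of these geodesics reach the singularity. On the trapped part of the level set (\ref{ham}), the invariant Liouville measure is $e^\mu dr\,dz\,d\psi$, where $\psi$ is the direction of $p$. It is finite, since $R$ and $\mu$ are bounded above. Because $|R'|\le ve^{-\mu/2}$, its total unsigned flux through $R=\delta$ is $O(\delta)$. The orbits that cross $R=\delta$ during $|\lambda|\le\Lambda$ therefore have measure $O(\Lambda\delta)$.

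The part of the trapped level set with $R\ge\delta$ is compact. An orbit that ceases to exist during $|\lambda|\le\Lambda$ must thus cross $R=\delta$ for every small $\delta$, and such orbits have measure zero. Taking $\Lambda=1,2,\dots$ proves completeness almost everywhere. The last assertion follows from (\ref{drift}) and Poincar\'e's recurrence theorem, applied to the flow with the angle $\phi$ included. $\Box$\\

\noindent\textbf{Corollary}: \textit{Inequality (\ref{drift}) holds for every causal geodesic that passes, in any direction, through an event where $n^2v\ge20$. In particular, it holds for every light ray that meets the solid torus $R<\cos^2\alpha/\sqrt5$.}\\

\noindent\textbf{Proof}. At that event $|\ell-n|\le2v/n$ and $n^2\ge20$. Hence $0<\ell<2n$ and $\ell^2v\ge n^2v-4v^2\ge16$, so the geodesic is trapped and Proposition 1 applies. The torus is the region $n^2>20$. $\Box$\\

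\noindent\textbf{Remark:} The argument for Proposition 1 of [11] yields an open set of positions and constants of motion at which $t$ is momentarily decreasing. The Corollary controls the whole geodesic. Some condition on the speed is unavoidable, because $t'=1$ on the dust world lines everywhere.\\

\noindent\textbf{4. CLOSED TIMELIKE GEODESICS}\\

We now locate the boundary between forward and backward drift for trapped geodesics in the plane $z=0$. With $u=1/r$ we have $\mu=u^4/2$ and $w=\ell u-2u^2$. In the trapped region $u>\ell/4$, the function $w$ decreases with $u$, and
\begin{equation}
u=\frac{\ell+D}{4},\qquad D=\sqrt{\ell^2-8w}=4u-\ell .
\end{equation}
The radius oscillates between the simple turning points
\begin{equation}\label{rpm}
r_\pm(v,\ell)=\frac{4}{\ell+\sqrt{\ell^2\mp8v}},\qquad r_-<\frac2\ell<r_+ .
\end{equation}
By (\ref{ham}) we may define a phase $\theta$ through $w=v\sin\theta$ and $e^{\mu/2}r'=v\cos\theta$. Since $dw/dr=u^2D$, we get $\theta'=u^2De^{-\mu/2}>0$. Writing $J=e^{u^4/4}/D$, we have
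\begin{equation}\label{phase}
d\lambda=r^2J\,d\theta,\qquad dt=(r^2+2w)J\,d\theta,\qquad d\phi=rwJ\,d\theta .
\end{equation}
The changes in $t$ and $\phi$ over one radial oscillation are
\begin{equation}\label{periods}
T(v,\ell)=\int_0^{2\pi}(r^2+2w)J\,d\theta,\qquad
\Phi(v,\ell)=\int_0^{2\pi}rwJ\,d\theta .
\end{equation}
Both are real analytic for $v>0$, $\ell>\sqrt{8v}$. They are the periods considered in [14], in a different parametrization. Sanzeni [3] uses the time advance per oscillation to exclude closed geodesics in the Kerr metric. In Bonnor's metric it changes sign.\\

\noindent\textbf{Lemma 1}: \textit{For each $v\in(0,1]$, the function $T(v,\cdot)$ has exactly one zero $\ell_0(v)$, and $\sqrt{8v}<\ell_0(v)<4/\sqrt v$. We have $T>0$ for $\ell<\ell_0$, $T<0$ for $\ell>\ell_0$, and $\partial_\ell T<0$ at $\ell_0$. The function $\ell_0$ is real analytic.}\\

\noindent\textbf{Proof}. Let $\ell$ decrease to $\sqrt{8v}$. The contribution to $T$ from $\sin\theta\le0$ stays bounded. Where $\sin\theta>0$, the integrand exceeds $2w/D$, and $D\to\sqrt{8v(1-\sin\theta)}$. Hence $T\to+\infty$ by Fatou's lemma. For $\ell\ge4/\sqrt v$, Proposition 1 gives $T<0$. So a zero exists in the stated range. All the remaining assertions follow, with the implicit function theorem, once we show that $\partial_\ell T<0$ at every zero.

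At fixed $v$ and $\theta$ we have $\partial_\ell D=\ell/D$ and $\partial_\ell u=u/D$. With $a=r^2+2w$, this gives
\[
\partial_\ell a=-\frac{2r^2}{D},\qquad
\kappa:=\partial_\ell\log J=\frac{u^4}{D}-\frac{\ell}{D^2}.
\]
Along a given orbit, $a$ is a strictly decreasing function of $u$, while
\[
\frac{d\kappa}{du}=\frac{4}{D^3}\left[u^3D(3u-\ell)+2\ell\right]>0 .
\]
The sign is clear if $u\ge\ell/3$. If $\ell/4<u<\ell/3$, then $1\ge w>\ell^2/9$, so $\ell<3$. In that case $u<1$, $D<1$ and $\ell-3u<\ell/4$, and the bracket is again positive.

Suppose $T=0$. Then $a$ changes sign at one value of $u$ on the orbit. Let $\kappa_*$ be the value of $\kappa$ there, so that $a(\kappa-\kappa_*)\le0$ throughout. Subtracting $\kappa_*T=0$, we find
\[
\partial_\ell T=-\int_0^{2\pi}\frac{2r^2}{D}J\,d\theta+\int_0^{2\pi}a(\kappa-\kappa_*)J\,d\theta<0 .\qquad\Box
\]

On the curve $\ell=\ell_0(v)$, both $r$ and $t$ are periodic. Whether the geodesic closes then depends on $\Phi_0(v)=\Phi(v,\ell_0(v))$. By (\ref{tphi}), $\ell_0\Phi_0=-\int(1-w^2)\,d\lambda$ over one oscillation, so $\Phi_0<0$.\\

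\noindent\textbf{Lemma 2}: \textit{Let $x_*$ be the unique positive root of $I_0(x)=4xI_1(x)$, where $I_0$ and $I_1$ are modified Bessel functions. As $v\to0$, we have $\ell_0^2v\to8x_*$ and $\Phi_0\to-\infty$. Moreover $d\Phi_0/dv>0$ for all small $v$.}\\

\noindent\textbf{Proof}. Put $x=\ell^2v/8$ and $\varepsilon=\ell^{-4}$, and let $x$ range over a bounded set. Then $D=\ell\sqrt{1-64\varepsilon x\sin\theta}$, so
\begin{equation}\label{scal}
u=\frac\ell2\left(1-16\varepsilon x\sin\theta+O(\varepsilon^2)\right),\qquad
\frac{u^4}{4}=\frac{\ell^4}{64}-x\sin\theta+O(\varepsilon).
\end{equation}
Substitution in (\ref{periods}) gives
\begin{align}
T&=8\pi\ell^{-3}e^{\ell^4/64}\left[I_0(x)-4xI_1(x)+O(\varepsilon)\right],\\
\Phi&=-32\pi\ell^{-4}e^{\ell^4/64}\left[xI_1(x)+O(\varepsilon)\right].
\end{align}
The brackets are analytic in $(x,\varepsilon)$ near $\varepsilon=0$. The series
\[
I_0(x)-4xI_1(x)=\sum_{m\ge0}\frac{1-8m}{(m!)^2}\left(\frac x2\right)^{2m}
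\]
has constant term $1$ and all other coefficients negative. It therefore has a single positive zero $x_*$, which is simple.

By the implicit function theorem, $T$ vanishes on an analytic curve $x=x_0(\varepsilon)$ with $x_0(0)=x_*$. On this curve $v=8x_0(\ell^{-4})/\ell^2$, which tends to $0$ with $dv/d\ell<0$ for large $\ell$. By the uniqueness in Lemma 1, the curve is the graph of $\ell_0$ for small $v$. Along it,
\begin{equation}\label{growth}
\frac{d}{d\ell}\log|\Phi_0|=\frac{\ell^3}{16}+O(\ell^{-1}),
\end{equation}
and the statements about $\Phi_0$ follow. $\Box$\\

\noindent\textbf{Remark:} The first terms of the series give $8x_*\approx5.8$. Thus $\ell^2v$ is the correct combination of constants in Proposition 1. The number $16$ there is within a factor of two of the best possible, since trapped equatorial light rays with $8<\ell^2<\ell_0(1)^2$ have $T>0$.\\

Let $A(v)$ be the open interval $(r_-,r_+)$ evaluated at $(v,\ell_0(v))$, and let $r_*$ be the supremum of its right endpoint over $0<v<1$. We call a geodesic \textit{closed} if it returns to an event with the same tangent vector.\\

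\noindent\textbf{Proposition 2}: \textit{An equatorial timelike geodesic is closed if and only if it is trapped, $\ell=\ell_0(v)$, and $\Phi_0(v)/2\pi$ is rational. The energies of these geodesics form a countable dense subset of $(1,\infty)$. We have $2-\sqrt2<r_*<\infty$. Infinitely many of these geodesics pass through each equatorial event with $0<r<r_*$, and none reaches $r>r_*$.}\\

\noindent\textbf{Proof}. A closed equatorial timelike geodesic is trapped, by part (b) of the Appendix. A trapped one closes after $m$ oscillations exactly when $mT=0$ and $m\Phi\in2\pi\mathbb Z$. With Lemma 1, this is the stated criterion.

The function $\Phi_0$ is analytic on $(0,1)$ and is not constant, by Lemma 2. Hence its level sets are discrete, and it takes a value in $2\pi\mathbb Q$ on every subinterval. The speeds of closed geodesics are therefore countable and dense in $(0,1)$. The same follows for the energies $E=(1-v^2)^{-1/2}$ in $(1,\infty)$.

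Each $A(v)$ contains $2/\ell_0(v)$, which is continuous and tends to $0$ with $v$. The union of the $A(v)$ is thus the interval $(0,r_*)$. Since $\ell_0$ is continuous on $(0,1]$ and tends to infinity at $0$, the bound $r_+<4/\ell_0$ makes $r_*$ finite. Since $r_+$ decreases with $\ell$ and $\ell_0(1)<4$,
\[
r_*\ge r_+(1,\ell_0(1))>r_+(1,4)=2-\sqrt2 .
\]
Given $r\in(0,r_*)$, the set of $v$ with $r\in A(v)$ is open and nonempty, so it contains infinitely many speeds of closed geodesics. Translations in $t$ and $\phi$ move each of these geodesics through any chosen equatorial event of radius $r$. $\Box$\\

A small change of $v$ and $\ell$, accumulated over many oscillations, can produce any displacement in $t$ and $\phi$. The relevant Jacobian on the curve $\ell=\ell_0(v)$ is
\begin{equation}\label{jac}
\frac{\partial(T,\Phi)}{\partial(v,\ell)}=-\,\partial_\ell T\;\frac{d\Phi_0}{dv}.
\end{equation}
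By the two lemmas, it is nonzero for small $v$ and vanishes at most at isolated values of $v$.\\

\noindent\textbf{Proposition 3}: \textit{Let $P_1$ and $P_2$ be equatorial events whose radii both lie in $A(v_0)$ for some $v_0\in(0,1)$. Whatever their coordinates $t$ and $\phi$, infinitely many future-directed timelike geodesic segments run from $P_1$ to $P_2$. Their speeds can be taken arbitrarily close to $v_0$. In particular, this applies to any two equatorial events with the same radius $r\in(0,r_*)$.}\\

\noindent\textbf{Proof}. After a small change of $v_0$, we may assume that (\ref{jac}) is nonzero. For $(v,\ell)$ in a small closed disc about $(v_0,\ell_0(v_0))$, the two radii correspond to phases $\theta_1,\theta_2\in(-\pi/2,\pi/2)$ that depend smoothly on $(v,\ell)$. Start at $P_1$ and follow the geodesic from phase $\theta_1$ to phase $\theta_2+2\pi N$. It ends at the radius of $P_2$, and $(t,\phi)$ changes by $N(T,\Phi)+B(v,\ell)$, where $B$ is smooth and independent of $N$.

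Let $\Delta t$ and $\Delta\phi$ be the coordinate differences from $P_1$ to $P_2$. The segment ends at $P_2$ if, for some integer $k$,
\begin{equation}\label{shoot}
(T,\Phi)+\frac BN=\left(\frac{\Delta t}{N},\ \frac{\Delta\phi+2\pi k}{N}\right).
\end{equation}
As $N\to\infty$, the left side converges in $C^1$ to the local diffeomorphism $(T,\Phi)$. By the inverse function theorem, its image contains a fixed neighborhood of $(0,\Phi_0(v_0))$ for all large $N$. Choose $k$ to be an integer nearest to $N\Phi_0(v_0)/2\pi$. The right side then tends to $(0,\Phi_0(v_0))$, so (\ref{shoot}) has a solution for every large $N$. $\Box$\\

Finally, we show that exact returns are not confined to the equatorial plane.\\

\noindent\textbf{Proposition 4}: \textit{There is an $r_1>0$ such that every equatorial event with $0<r<r_1$ has a four-dimensional neighborhood with the following property. Any two of its events, equal or distinct and in either order, are joined by a nonconstant future-directed timelike geodesic. In particular, at every event of the neighborhood some timelike geodesic meets itself.}\\

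\noindent\textbf{Proof}. By Lemma 2, for each large integer $k$ there is a small $v_k$ with $\Phi_0(v_k)=-2\pi k$. The corresponding geodesic $\gamma_k$ closes after one oscillation. Put $\ell_k=\ell_0(v_k)$, so that $\ell_k\to\infty$. By (\ref{growth}),
\[
0<\frac2{\ell_k}-\frac{2}{\ell_{k+1}}=O\!\left(k^{-1}\ell_k^{-5}\right).
\]
By (\ref{scal}), the distance from $2/\ell_k$ to either endpoint of $A(v_k)$ is asymptotic to $32x_*\ell_k^{-5}$. Hence, for any large $k_0$, the intervals $A(v_k)$ with $k\ge k_0$ cover some interval $(0,r_1)$.

It therefore suffices to treat an event $P$ on $\gamma_k$ with radius in $A(v_k)$, for large $k$. Let $V$ be the tangent vector at $P$ that corresponds to one circuit, so that $\exp_PV=P$. We show that the differential of $\exp_P$ at $V$ is invertible. The inverse function theorem, applied to $(P,V)\mapsto(P,\exp_PV)$, then gives the neighborhood. The symmetry $z\mapsto-z$ splits this differential into an equatorial block and a vertical block.

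Since $r'\ne0$ at $P$, the equatorial vectors near $V$ have coordinates $(v,\ell,\Theta)$, where $\Theta$ is the total increase of the phase. At $\Theta=2\pi$ the final radius is that of $P$ for all $(v,\ell)$, and the changes in $t$ and $\phi$ are $T$ and $\Phi$. The determinant of the equatorial block is thus the product of $\partial r/\partial\Theta$ and (\ref{jac}). Both factors are nonzero.

On the plane $z=0$ we have $\mu_{zz}=-12/r^6$ and $w_{zz}=6/r^4$. The linearized vertical motion is therefore
\[
z'=e^{-\mu}p_z,\qquad p_z'=-Qz,\qquad Q=\frac{6K}{r^6}+\frac{6w}{r^4}.
\]
The vertical block is singular only if a nonzero solution has $z=0$ at both ends of the circuit. We exclude this by the classical argument of Lyapunov. By Rolle's theorem $p_z$ vanishes somewhere, so
\[
\max|z|\le\max|p_z|\int e^{-\mu}d\lambda\le\max|z|\int|Q|\,d\lambda\int e^{-\mu}d\lambda .
\]
By (\ref{phase}), (\ref{scal}) and $v_k=O(\ell_k^{-2})$, the circuit has parameter length $O(\ell_k^{-3}e^{\ell_k^4/64})$, and along it $e^{-\mu}=O(e^{-\ell_k^4/32})$ and $Q=O(\ell_k^2)$. The product of the two integrals is $O(\ell_k^{-4})$. For large $k$ it is less than $1$, which forces $z\equiv0$. $\Box$\\

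\noindent\textbf{5. CONCLUDING REMARKS}\\

In Bonnor's spacetime, a freely falling particle can return to the very event from which it set out, with its original velocity. This conclusion does not depend on a choice of time coordinate. The closed geodesics oscillate radially, which is why the tests for circular orbits in [8, 11] do not detect them. Each lies in a compact region filled with dust of positive density. The spacetime does have a naked singularity, and we make no claim that it could form from regular initial data.

The region $r<r_*$ can be reached from infinity. Equatorial timelike geodesics with $0<\ell<\sqrt{8v}$ come in from infinity and turn at the radius $r_-$ given by the formula in (\ref{rpm}). This radius tends to $2-\sqrt2<r_*$ as $v\to1$ and $\ell^2\to8$. An observer can therefore fall in, transfer to a geodesic of Proposition 3, and afterwards resume the original orbit at an arbitrarily early date. The trip takes two impulses, whose sizes are bounded independently of how far back it goes. Without impulses, an equatorial observer from infinity never meets his or her own world line, as the Appendix shows. Cl\'ement and Guenouche [16] found a similar protection of distant observers for charged particles in a NUT wormhole.

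We have not decided whether a nonequatorial geodesic from infinity can meet itself, or whether a nonequatorial loop can close smoothly. The trapped equatorial light rays with $\ell=\ell_0(1)$ remain in compact subsets of spacetime. They close exactly when $\Phi_0(1)/2\pi$ is rational, and that too is left open.\\

\noindent\textbf{APPENDIX}\\

We prove two restrictions on timelike geodesics.
\begin{enumerate}
\item[(a)] \textit{Every closed timelike geodesic, equatorial or not, has $\ell>0$ and $3/2<\ell^2v<16$.}
\item[(b)] \textit{An equatorial timelike geodesic that passes twice through the same event is trapped.}
\end{enumerate}
Part (b) shows in particular that the unbound example of [11] does not meet itself.

If $\ell\le0$, then $\ell\phi'\ge0$, and (\ref{tphi}) gives $t'\ge1-v^2>0$. If $\ell>\sqrt{8v}$ and the geodesic is not trapped, then $t'\ge1$. In neither case can the geodesic meet itself, so we may discard both.

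For (a), the upper bound now follows from (\ref{drift}), because $t$ is periodic on a closed geodesic. For the lower bound, take $X=Z$ in (\ref{virial}). This gives
\begin{equation}\label{dil}
(t+Z\cdot p)'=1+v^2-2\mu K .
\end{equation}
If $\ell^2v\le3/2$, then (\ref{polar}) and (\ref{nmax}) imply
\[
2\mu K\le\frac{n^4v^2}{16}\le\left(\frac38+v^2\right)^2\le\frac{57}{64}+v^2 .
\]
The right side of (\ref{dil}) is then at least $7/64$. This is impossible on a closed geodesic, where $t+Z\cdot p$ is periodic.

For (b), it remains to exclude $0<\ell\le\sqrt{8v}$. Between two passages through the same event, (\ref{tphi}) gives $\ell\,\Delta\phi=-\int(1-w^2)\,d\lambda<0$. Since $\Delta\phi$ is a multiple of $2\pi$, we must have $\Delta\phi\le-2\pi$.

On the other hand, the maximum of $w$ in the plane is $\ell^2/8\le v$. In the case of equality it is attained on a circular orbit, which has $\phi'>0$ and which other orbits can only approach asymptotically. Thus the only possible turning point is at $w=-v$, and the geodesic traverses the region $w<0$, where $\phi$ decreases, at most once. Eq.\ (\ref{phase}) is valid there, with $-\pi<\theta<0$. In that region $uD=2u^2+|w|$ and $u^2\le(1+1/\sqrt2)^2<3$. Therefore
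\[
\left|\frac{d\phi}{d\theta}\right|=\frac{|w|\,e^{u^4/4}}{2u^2+|w|}
\le\frac{e^{u^4/4}}{2u^2+1}\le\max\left\{1,\frac{e^{9/4}}{7}\right\}<2 ,
\]
where we used the convexity of $u^4/4-\log(2u^2+1)$ as a function of $u^2$. It follows that $\Delta\phi>-2\pi$, a contradiction.\\

\noindent\textbf{REFERENCES}

\begin{enumerate}
\def\labelenumi{[\theenumi]}
\item G\"odel, K. (1949). \textit{Rev. Mod. Phys.} \textbf{21}, 447.
\item Chandrasekhar, S. and Wright, J. P. (1961). \textit{Proc. Natl. Acad. Sci. USA} \textbf{47}, 341.
\item Sanzeni, G. (2024). arXiv:2409.09094.
\item Carter, B. (1968). \textit{Phys. Rev.} \textbf{174}, 1559.
\item Soares, I. D. (1980). \textit{J. Math. Phys.} \textbf{21}, 521.
\item Steadman, B. R. (2003). \textit{Gen. Rel. Grav.} \textbf{35}, 1721.
\item Bonnor, W. B. and Steadman, B. R. (2005). \textit{Gen. Rel. Grav.} \textbf{37}, 1833.
\item Gr\o n, \O. and Johannesen, S. (2008). \textit{New J. Phys.} \textbf{10}, 103025; arXiv:gr-qc/0703139.
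\item Fermi, D. and Pizzocchero, L. (2018). arXiv:1803.08214.
\item Bonnor, W. B. (1977). \textit{J. Phys. A: Math. Gen.} \textbf{10}, 1673.
\item Collas, P. and Klein, D. (2004). \textit{Gen. Rel. Grav.} \textbf{36}, 2549; arXiv:0811.2468.
\item Dutta, A., Roy, D., and Chakraborty, S. (2022). arXiv:2208.14768.
\item Steadman, B. R. (1999). \textit{Class. Quantum Grav.} \textbf{16}, 3685.
\item Astesiano, D., Bini, D., Geralico, A., and Ruggiero, M. L. (2023). arXiv:2310.04157.
\item St\o rmer, C. (1955). \textit{The Polar Aurora}, Clarendon Press, Oxford.
\item Cl\'ement, G. and Guenouche, M. (2016). arXiv:1606.08457.
\end{enumerate}

\end{document}
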